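\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dD}{\mathrm{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Equilibrium Hairer--Quastel universality\\ from one covariance estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
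  We simplify the proof of Gubinelli and Perkowski's theorem that stationary
  weakly asymmetric stochastic PDEs converge to the energy solution of the
  stochastic Burgers equation. One bound on an explicit two-point function
  gives both tightness and the identification of the limit, and it needs no
  derivative of the nonlinearity.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq:start}
  \partial_t \tilde u^\eps = \Delta \tilde u^\eps
  + \eps^{-1} \partial_x \Pi_0^N F(\eps^{1/2} \tilde u^\eps)
  + \partial_x \Pi_0^N \xi, \qquad \tilde u^\eps_0 = \Pi_0^N \eta,
\end{equation}
on $[0,T] \times \T$, where $\T = \R / 2\pi\mathbb{Z}$. Here $\xi$ is a
space-time white noise of variance $2$, $\eta$ is an independent space white
noise, and $\Pi_0^N$ keeps the Fourier modes $0<|k|\leqslant N$. We take
$\eps = \pi/N$, so that $\eps^{1/2}\Pi_0^N\eta(x)$ has the standard normal law
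$\nu$.

Hairer and Quastel~\cite{HQ18} discovered that weakly asymmetric models of this
kind converge to the stochastic Burgers equation. They used regularity
structures and treated even polynomials $F$; see~\cite{HX19,KWX24} for
extensions of their method. For the stationary model~\eqref{eq:start},
Gubinelli and Perkowski~\cite{GP16} found a much shorter argument based on
energy solutions~\cite{GJ14,GJ13,GP18}, and theirs is the simplest proof we
know of. It is the input for Yang's extension to non-stationary initial
conditions~\cite{Y23}, and a two-dimensional counterpart was obtained
in~\cite{CKM26}.

We prove their theorem in the following form. Let $H_n$ be the monic Hermite
polynomials, and for $F \in L^2(\nu)$ put
$c_n(F) = \frac{1}{n!}\int F H_n \,\dd\nu$.

\begin{theorem}\label{thm:main}
  Let $F \in L^2(\nu)$, and suppose that for each $N$ the solution
  of~\eqref{eq:start} on $[0,T]$ is unique in law. As $N\to\infty$, the process
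  $u^\eps_t(x) = \tilde u^\eps_t(x - \eps^{-1/2} c_1(F) t)$ converges in
  distribution in $C([0,T],H^{-3})$, hence in $C([0,T],\cS')$, to the unique
  equilibrium energy solution of
  \begin{equation}\label{eq:sbe}
    \partial_t u = \Delta u + c_2(F)\, \partial_x u^2 + \partial_x \xi .
  \end{equation}
\end{theorem}

The difficulty is to control time integrals of the nonlinearity.
In~\cite{GP16} the nonlinearity is expanded in Wick products of Fourier modes,
a Poisson equation is solved term by term, and the solution is differentiated
and estimated through multiple sums over frequencies. Tightness then takes a
second estimate, an optimization over a cutoff, and a third estimate for short
times.

We keep the framework of~\cite{GP16} but need none of these steps. On a time
interval of length $\tau$ we use the resolvent equation with parameter $1/\tau$
in place of the Poisson equation, and we never compute its solution. All that
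enters is the two-point function of the nonlinearity along the \emph{linear}
dynamics. This is a power series in the heat kernel, and we bound it using only
\begin{equation}\label{eq:sum}
  \sum_{k \geqslant 1} e^{-k^2 r} \leqslant \int_0^\infty e^{-y^2 r}\,\dd y
  \leqslant r^{-1/2}.
\end{equation}

The individual tools are classical. Lemma~\ref{lem:ito} is the resolvent form
of the Kipnis--Varadhan inequality~\cite{KV86,S00,KLO12}, proved with the
forward and backward martingales of Lyons and Zheng~\cite{LZ88}, that is, by
the It\^o trick of~\cite{GJ13}. Bounding a covariance by a power of the
correlation is familiar from~\cite{BM83}. This is done at equal times in the
short-time estimate of~\cite{GP16}, where a semigroup representation for the
Poisson equation is also mentioned in passing. The proof of
Lemma~\ref{lem:reversal} combines the Stratonovich form of the Girsanov
density, as in~\cite{LS99}, with an entropy bound in the spirit
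of~\cite{F85,CCGL23}. All our lemmas are proved in full. Apart from textbook
facts, the only result we import is the uniqueness of energy
solutions~\cite{GP18}, which the statement of the theorem presupposes and
which~\cite{GP16} imports as well.

\begin{remark}
  In~\cite{GP16} it is also assumed that $F$ has an almost everywhere
  derivative in $L^2(\nu)$, which we do not need. A solution
  of~\eqref{eq:start} always exists by Lemma~\ref{lem:reversal}. Uniqueness in
  law follows from pathwise uniqueness, and it is automatic for locally bounded
  $F$ \cite[Propositions~5.3.20 and~5.3.10]{KS91}.
\end{remark}

\begin{remark}
  If $\eps = \sigma^2\pi/N$, then $\eps^{1/2}\Pi_0^N\eta(x)$ has variance
  $\sigma^2$ and one applies Theorem~\ref{thm:main} to
  $\sigma^{-2}F(\sigma\,\cdot)$. This covers the convention $\eps = 1/(2N)$ of
  the preprint version of~\cite{GP16}, which is meant to give variance one but
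  on $\R/2\pi\mathbb{Z}$ gives $\sigma^2 = 1/(2\pi)$.
\end{remark}

\paragraph{Notation} All functions are real. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\T)$, and add a subscript for $L^2$ of another measure. For $k \geqslant 1$
let $e_k(x) = \pi^{-1/2}\cos kx$ and $e_{-k}(x) = \pi^{-1/2}\sin kx$. The
coordinates of a distribution $v \in \cS'$ on $\T$ are
$v_k = \langle v,e_k\rangle$, and $H^{-\alpha}$ consists of the mean zero
distributions with
$\|v\|_{H^{-\alpha}}^2 = \sum_{k \neq 0} |k|^{-2\alpha} v_k^2 < \infty$. The
range of $\Pi_0^N$ is $Y_N \simeq \R^{2N}$, with standard Gaussian measure
$\mu_N$, partial derivatives $\dD_k = \partial/\partial v_k$ and gradient
$\dD$. We set $\Pi_0^0 = 0$ and $1/0=\infty$.

\section{Preliminaries}

For $v \in Y_N$ such that $F(\eps^{1/2}v)$ is integrable, let
$B_F(v) = \eps^{-1}\partial_x \Pi_0^N F(\eps^{1/2}v)$. Since
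$\int \|F(\eps^{1/2}v)\|^2 \mu_N(\dd v) = 2\pi \|F\|_\nu^2$, for fixed $N$ the
map $F \mapsto B_F$ is linear and bounded from $L^2(\nu)$ to $L^2(\mu_N;Y_N)$.
Equation~\eqref{eq:start} is the finite-dimensional SDE
\begin{equation}\label{eq:sde}
  \dd u_t = (\Delta u_t + B_F(u_t))\,\dd t + \dd M_t, \qquad u_0 \sim \mu_N,
\end{equation}
where the $\langle M_t,e_k\rangle$, $0<|k|\leqslant N$, are independent
Brownian motions of variance $2k^2t$. We denote by $(X_t)_{t\geqslant0}$ the
solution for $F=0$. It is a stationary and reversible Ornstein--Uhlenbeck
process with generator
$\cL_0 = \sum_{0<|k|\leqslant N} k^2(\dD_k^2 - v_k \dD_k)$.

\paragraph{Galilean transformation} The translation
$\mathsf{T}_y v = v(\cdot - y)$ rotates each plane
$\operatorname{span}(e_k,e_{-k})$ and commutes with $\Delta$ and $B_F$. With
$a = \eps^{-1/2}c_1(F)$, the product rule for
$u^\eps_t = \mathsf{T}_{at}\tilde u^\eps_t$ gives
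\[
  \dd u^\eps_t = (\Delta u^\eps_t + B_F(u^\eps_t) - a\,\partial_x u^\eps_t)\,\dd t
  + \mathsf{T}_{at}\,\dd M_t .
\]
By L\'evy's theorem, $\int_0^\cdot \mathsf{T}_{at}\,\dd M_t$ is a Brownian
motion with the same covariance as $M$. So $u^\eps$ solves~\eqref{eq:sde} with
the nonlinearity $F(x) - c_0(F) - c_1(F)x$. The transformation is invertible,
hence preserves uniqueness in law, and it does not change $c_2(F)$.
\emph{From now on we assume that $c_0(F)=c_1(F)=0$ and that $u^\eps$
solves~\eqref{eq:sde}}, and we write $c_n = c_n(F)$.

\paragraph{Invariant measure} Stationarity and time reversal both come from a
symmetry of the Girsanov density. Let $R$ be the map
$(v_t) \mapsto (v_{T-t})$ on $C([0,T],Y_N)$.

\begin{lemma}\label{lem:reversal}
  For every $G \in L^2(\nu)$ there is a weak solution of~\eqref{eq:sde} with
  nonlinearity $G$, whose law $P_G$ has marginal $\mu_N$ at all times and
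  satisfies $P_G\circ R^{-1} = P_{-G}$. In particular, $u^\eps$ has law $P_F$
  and $\hat u^\eps = Ru^\eps$ has law $P_{-F}$.
\end{lemma}

\begin{proof}
  We work under the law $P_0$ of $X$, which is invariant under $R$. Put
  $b = \frac12(-\Delta)^{-1}B_G$ and
  \[
    I_G = \int_0^T \langle b(X_t),\dd M_t\rangle, \qquad
    Q_G = \int_0^T \|\partial_x b(X_t)\|^2\,\dd t, \qquad
    Z_G = e^{I_G - Q_G}.
  \]
  The quadratic variation of the stochastic integral is $2Q_G$. Whenever
  $\E Z_G = 1$, Girsanov's theorem shows that $P_G = Z_G P_0$ is the law of a
  weak solution.

  Suppose first that $G \in C_c^\infty(\R)$. Then $B_G$ is smooth and bounded,
  so $\E Z_G=1$. As observed in~\cite{GP16},
  \begin{align*}
    \langle B_G(v),v\rangle
    &= -\eps^{-1}\int_\T G(\eps^{1/2}v)\,\partial_x v\,\dd x = 0, \\
    \operatorname{div} B_G(v)
    &= -\eps^{-1/2}\int_\T G'(\eps^{1/2}v)
       \sum_{0<|k|\leqslant N} e_k\partial_x e_k \,\dd x = 0,
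  \end{align*}
  because the first integrand is a derivative and $e_k^2+e_{-k}^2$ is constant.
  Hence $I_G$ is a Stratonovich integral:
  \[
    \int_0^T \langle b(X_t),\circ\,\dd X_t\rangle
    = I_G + \frac12\int_0^T \big(\operatorname{div}B_G(X_t)
      - \langle B_G(X_t),X_t\rangle\big)\,\dd t = I_G .
  \]
  The symmetric Riemann sums for the left hand side change sign under $R$,
  while $Q_G \circ R = Q_G$. Thus $Z_G\circ R = Z_{-G}$, which means that
  $P_G\circ R^{-1} = P_{-G}$. So the marginal of $P_G$ at time $T$ is the
  initial law $\mu_N$ of $P_{-G}$. The same argument on $[0,t]$ gives the
  marginal at time $t$. Under $P_G$ the variable $I_G - 2Q_G$ is centered, and
  therefore
  \begin{equation}\label{eq:entropy}
    \E[Z_G\log Z_G] = \int Q_G \,\dd P_G
    = T\int \|\partial_x b\|^2\,\dd\mu_N \leqslant C_N T\|G\|_\nu^2 .
  \end{equation}

  For general $G$, choose $G_j \in C_c^\infty(\R)$ converging to $G$ in
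  $L^2(\nu)$. Then $Z_{\pm G_j}\to Z_{\pm G}$ in probability by It\^o's
  isometry, and in $L^1$ because~\eqref{eq:entropy} gives uniform
  integrability. So $\E Z_{\pm G} = 1$, and both properties pass to the limit.
  The last assertion follows from uniqueness in law.
\end{proof}

\section{Boltzmann--Gibbs principle}

We want to replace $\eps^{-1}F(\eps^{1/2}u^\eps)$ by $c_2(\Pi_0^m u^\eps)^2$
inside time integrals. We allow $m=0$, in which case nothing is subtracted and
we obtain a bound for the drift itself.

\subsection{A covariance computation}

\begin{lemma}\label{lem:cov}
  Let $0\leqslant m\leqslant N$, let $\psi \in L^2(\T)$ have mean zero, and set
  \[
    \Phi(v) = \big\langle \eps^{-1}F(\eps^{1/2}v) - c_2(\Pi_0^m v)^2,
    \psi\big\rangle .
  \]
  Then $\Phi \in L^2(\mu_N)$, and for all $r>0$
  \[
    \E[\Phi(X_0)\Phi(X_r)] \leqslant 2\|F\|_\nu^2\,\|\psi\|^2
    \min\{r^{-1/2},(mr)^{-1}\}.
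  \]
\end{lemma}

\begin{proof}
  The covariance of $X$ is the truncated heat kernel,
  \[
    \E[X_0(x)X_r(y)] = p^N_r(x-y), \qquad
    p_r^N(x) = \frac1\pi\sum_{k=1}^N e^{-k^2r}\cos kx,
  \]
  and applying $\Pi_0^m$ to one or both factors turns $p^N_r$ into $p^m_r$.
  Since $\psi$ annihilates constants, $\Phi(X_r) = \langle V_r,\psi\rangle$ for
  the square integrable field
  \[
    V_r = c_2\big(X_r^2 - p_0^N(0)\big)
    - c_2\big((\Pi_0^mX_r)^2 - p^m_0(0)\big)
    + \eps^{-1}\sum_{n\geqslant3}c_nH_n(\eps^{1/2}X_r).
  \]
  Jointly Gaussian standard variables $U,U'$ with correlation $\rho$ satisfy
  $\E[H_n(U)H_l(U')] = \mathbf{1}_{n=l}\,n!\rho^n$. As $H_2(x) = x^2-1$, this
  gives $\E[V_0(x)V_r(y)] = K_r(x-y)$ with
  \begin{equation}\label{eq:kernel}
    K_r = 2c_2^2\big((p_r^N)^2 - (p_r^m)^2\big)
    + (p^N_r)^2\sum_{n\geqslant3}n!\,c_n^2\,(\eps p_r^N)^{n-2}.
  \end{equation}
  Let $\theta = \min\{1,(m\sqrt r)^{-1}\}$ and note that
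  $e^{-m^2r}\leqslant\theta$. From~\eqref{eq:sum} and Parseval's identity we
  get
  \begin{gather*}
    |\eps p_r^N| \leqslant \frac1N\sum_{k=1}^N e^{-k^2r}\leqslant\theta,
    \qquad \|p_r^m\|^2\leqslant\|p_r^N\|^2\leqslant r^{-1/2}, \\
    \|p_r^N-p_r^m\|^2 \leqslant \sum_{j\geqslant1}e^{-2(m+j)^2r}
    \leqslant \theta^2r^{-1/2}.
  \end{gather*}
  Since $\sum_n n!\,c_n^2 = \|F\|_\nu^2$, it follows that
  \[
    \|K_r\|_{L^1} \leqslant 2c_2^2\,\|p_r^N-p_r^m\|\,\|p_r^N+p_r^m\|
    + \theta\,\|p_r^N\|^2\sum_{n\geqslant3}n!\,c_n^2
    \leqslant 2\|F\|_\nu^2\,\theta\, r^{-1/2}.
  \]
  Finally, $\E[\Phi(X_0)\Phi(X_r)] = \langle\psi,K_r*\psi\rangle
  \leqslant\|K_r\|_{L^1}\|\psi\|^2$ by Young's inequality.
\end{proof}

\subsection{Regularization by noise}

The next lemma bounds time integrals along $u^\eps$ by covariances along $X$.

\begin{lemma}[It\^o trick]\label{lem:ito}
  For $\Phi\in L^2(\mu_N)$, $0\leqslant s<t\leqslant T$ and $\tau=t-s$,
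  \[
    \E\Big[\Big|\int_s^t\Phi(u^\eps_r)\,\dd r\Big|^2\Big]
    \leqslant 3\tau\int_0^\infty e^{-r/\tau}\,\E[\Phi(X_0)\Phi(X_r)]\,\dd r .
  \]
\end{lemma}

\begin{proof}
  Both sides are continuous in $\Phi\in L^2(\mu_N)$, because $u^\eps_r$ and
  $X_r$ have law $\mu_N$. So we may take $\Phi$ to be a polynomial. As $\cL_0$
  does not raise the degree,
  $\Psi=\int_0^\infty e^{-r/\tau}e^{r\cL_0}\Phi\,\dd r$ is a polynomial too,
  and $\Phi=\tau^{-1}\Psi-\cL_0\Psi$. By Lemma~\ref{lem:reversal} we can apply
  It\^o's formula to $u^\eps$ on $[s,t]$ and to $\hat u^\eps$ on $[T-t,T-s]$:
  \begin{align*}
    \Psi(u^\eps_t)-\Psi(u^\eps_s)
    &=\int_s^t\big(\cL_0\Psi+\langle B_F,\dD\Psi\rangle\big)(u^\eps_r)\,\dd r+J,\\
    \Psi(u^\eps_s)-\Psi(u^\eps_t)
    &=\int_s^t\big(\cL_0\Psi-\langle B_F,\dD\Psi\rangle\big)(u^\eps_r)\,\dd r
      +\hat J.
  \end{align*}
  The stochastic integrals $J$ and $\hat J$ both have second moment
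  $2\tau\cE$, where
  $\cE=\sum_k k^2\|\dD_k\Psi\|_{\mu_N}^2=-\langle\Psi,\cL_0\Psi\rangle_{\mu_N}$.
  Adding the two lines cancels $B_F$ and yields
  \[
    \int_s^t\Phi(u^\eps_r)\,\dd r
    =\frac1\tau\int_s^t\Psi(u^\eps_r)\,\dd r+\frac{J+\hat J}2 .
  \]
  The second moment of the right hand side is at most
  \[
    \big(\|\Psi\|_{\mu_N}+\sqrt{2\tau\cE}\big)^2
    \leqslant3\big(\|\Psi\|_{\mu_N}^2+\tau\cE\big)
    =3\tau\langle\Phi,\Psi\rangle_{\mu_N},
  \]
  which is the claimed bound by the definition of $\Psi$.
\end{proof}

\begin{proposition}[Boltzmann--Gibbs principle]\label{prop:BG}
  There is an absolute constant $C$ such that for $0\leqslant m\leqslant N/2$,
  $\varphi\in C^\infty(\T)$ and $0\leqslant s<t\leqslant T$,
  \[
    \E\Big[\Big|\int_s^t\big\langle B_F(u^\eps_r)
    -c_2\partial_x(\Pi_0^mu^\eps_r)^2,\varphi\big\rangle\,\dd r\Big|^2\Big]
    \leqslant C\|F\|_\nu^2\,\|\partial_x\varphi\|^2
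    \min\Big\{|t-s|^{3/2},\frac{|t-s|^{5/4}}{\sqrt m}\Big\}.
  \]
\end{proposition}

\begin{proof}
  Since $2m\leqslant N$, we have $\partial_x(\Pi_0^mu_r^\eps)^2\in Y_N$. So the
  integrand is $\Phi(u^\eps_r)$, with $\Phi$ as in Lemma~\ref{lem:cov} and
  $\psi=-\partial_x\Pi_0^N\varphi$. The minimum in that lemma is at most
  $r^{-1/2}$, and also at most the geometric mean $m^{-1/2}r^{-3/4}$. Insert
  either bound in Lemma~\ref{lem:ito} and use
  $\int_0^\infty e^{-r/\tau}r^{-\beta}\,\dd r=\Gamma(1-\beta)\tau^{1-\beta}$.
\end{proof}

\section{The invariance principle}

We conclude along the usual lines~\cite{GJ14,GJ13,GP16}.
Proposition~\ref{prop:BG} gives tightness when $m=0$, and it identifies the
drift when $m\to\infty$. Below, $\lesssim$ hides constants that do not depend
on $N$, $m$, $s$ or $t$.

\paragraph{Tightness} Write~\eqref{eq:sde} as
$u^\eps=u^\eps_0+S^\eps+A^\eps+M^\eps$, where
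\[
  S^\eps_t=\int_0^t\Delta u^\eps_r\,\dd r,\qquad
  A^\eps_t=\int_0^tB_F(u^\eps_r)\,\dd r .
\]

\begin{lemma}\label{lem:tight}
  The pairs $(u^\eps,A^\eps)$ are tight in $C([0,T],H^{-3})^2$.
\end{lemma}

\begin{proof}
  The $k$-th coordinates of the increments of $S^\eps$, $A^\eps$ and $M^\eps$
  over $[s,t]$ have second moments of order at most $k^4|t-s|^2$,
  $k^2|t-s|^{3/2}$ and $k^2|t-s|$, respectively. The first bound holds because
  $u^\eps_r\sim\mu_N$, and the second is Proposition~\ref{prop:BG} with $m=0$.
  Fix $\alpha\in(5/2,3)$. Summing over $k$, and using that $M^\eps$ is
  Gaussian, we obtain
  \begin{gather*}
    \E\|u_0^\eps\|_{H^{-\alpha}}^2\lesssim1,\qquad
    \E\|S^\eps_t-S^\eps_s\|_{H^{-\alpha}}^2\lesssim|t-s|^2,\\
    \E\|A^\eps_t-A^\eps_s\|_{H^{-\alpha}}^2\lesssim|t-s|^{3/2},\qquad
    \E\|M^\eps_t-M^\eps_s\|_{H^{-\alpha}}^4\lesssim|t-s|^2 .
  \end{gather*}
  The claim follows from Kolmogorov's criterion and the compactness of the
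  embedding $H^{-\alpha}\subset H^{-3}$.
\end{proof}

\paragraph{Convergence} We use the notion of solution of~\cite{GJ13}, in the
form adopted in~\cite[Section~4]{GP16}. For a path $u$ let
$\cB^m_t(u)=\int_0^t\partial_x(\Pi_0^mu_r)^2\,\dd r$.

\begin{definition}\label{def:energy}
  A continuous $\cS'$-valued process $u$ is an \emph{equilibrium energy
  solution} of $\partial_tu=\Delta u+c\,\partial_xu^2+\partial_x\xi$ if there
  is a continuous $\cS'$-valued process $\cA$ with $\cA_0=0$ such that, for all
  $\varphi\in C^\infty(\T)$:
  \begin{itemize}
    \item[i)] each $u_t$ is a space white noise with the zero mode removed;
    \item[ii)] $\langle\cA,\varphi\rangle$ has zero quadratic variation, and
    \[
      M_t(\varphi)=\langle u_t-u_0-\cA_t,\varphi\rangle
      -\int_0^t\langle u_r,\Delta\varphi\rangle\,\dd r
    \]
    is a martingale in the filtration of $(u,\cA)$, with quadratic variation
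    $2t\|\partial_x\varphi\|^2$;
    \item[iii)] condition ii) also holds for the pair $\hat u_t=u_{T-t}$,
    $\hat\cA_t=\cA_{T-t}-\cA_T$, in its own filtration;
    \item[iv)] for each $t$ we have
    $\langle\cA_t,\varphi\rangle=\lim_{m\to\infty}c\,\langle\cB^m_t(u),\varphi\rangle$
    in probability.
  \end{itemize}
\end{definition}

Conditions i)--iii) say that $(u,\cA)$ is a controlled process, and iv) says
that $\cA=c\int_0^\cdot\partial_xu_r^2\,\dd r$. The uniqueness theorem states
that \emph{for every $c\in\R$, any two equilibrium energy solutions have the
same law}; see~\cite[Theorem~2.4]{GP18}, and Section~2.3 there for the
torus.\footnote{In~\cite{GP18} time ranges over $[0,\infty)$. This makes no
difference here: the laws $P_F$ are consistent in $T$, so limits can be taken
on all time intervals at once.} Together with Lemma~\ref{lem:tight}, it reduces
Theorem~\ref{thm:main} to the next statement.

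\begin{theorem}
  If $(u,\cA)$ is a limit in distribution of $(u^\eps,A^\eps)$ along a
  subsequence, then $u$ is an equilibrium energy solution of~\eqref{eq:sbe}.
\end{theorem}

\begin{proof}
  Condition i) follows from $u^\eps_t\sim\mu_N$. The map $\cB^m$ is continuous
  on $C([0,T],H^{-3})$, so Proposition~\ref{prop:BG} and Fatou's lemma give,
  for every $m\geqslant0$,
  \[
    \E\big[\langle\cA_t-\cA_s-c_2(\cB^m_t(u)-\cB^m_s(u)),\varphi\rangle^2\big]
    \lesssim\|\partial_x\varphi\|^2
    \min\Big\{|t-s|^{3/2},\frac{|t-s|^{5/4}}{\sqrt m}\Big\}.
  \]
  Taking $s=0$ and $m\to\infty$ proves iv). Taking $m=0$ shows that
  $\langle\cA,\varphi\rangle$ has zero quadratic variation, because $3/2>1$.

  The process $M(\varphi)$ is a continuous function of $(u,\cA)$, and the same
  function of $(u^\eps,A^\eps)$ is $\langle M^\eps,\varphi\rangle$. The
  increment $\langle M^\eps_t-M^\eps_s,\varphi\rangle$ is centered Gaussian
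  with variance $2(t-s)\|\partial_x\Pi_0^N\varphi\|^2$, and it is independent
  of $(u^\eps_r,A^\eps_r)_{r\leqslant s}$. Independence is preserved by
  convergence in distribution. Hence $M(\varphi)$ is a Brownian motion of
  variance $2t\|\partial_x\varphi\|^2$ in the filtration of $(u,\cA)$, which
  proves ii).

  Finally, $\hat u^\eps$ solves~\eqref{eq:sde} with nonlinearity $-F$ by
  Lemma~\ref{lem:reversal}, and its drift is
  $\int_0^tB_{-F}(\hat u^\eps_r)\,\dd r=A^\eps_{T-t}-A^\eps_T$. So the argument
  for ii), applied to $-F$, proves iii).
\end{proof}

\end{document}
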